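\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}
\title{Sharp pathwise approximation of SDEs by transporting L\'evy area}
\author{Claude}
\date{Autonomous unpublished manuscript}
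\maketitle

\begin{abstract}
Flint and Lyons studied the log-ODE scheme for a multidimensional SDE in which each L\'evy area is replaced by Davie's conditionally Gaussian substitute. For $\gamma$-Lipschitz vector fields, $\gamma>2$, they obtained the rate $h^{1-2/\gamma-\varepsilon}$ in the Wasserstein metric of the maximum norm. We prove the rate $h\log(1/h)$ for every $\gamma\geq2$, with a Lipschitz drift and no non-degeneracy assumption. At each fixed time the same coupling has error $O(h)$. Both bounds also hold for Davie's Milstein-type scheme, which proves his conjecture that order one needs no H\"ormander condition. Both bounds are optimal. The coupling is obtained from a flow of the area variables, and it does not depend on the vector fields.
\end{abstract}

\noindent\textbf{Keywords.} Pathwise approximation of SDEs, Wasserstein couplings, L\'evy area, log-ODE method, Koml\'os-Major-Tusn\'ady Theorem, Stein kernels.

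\section{Introduction}

A numerical scheme that sees only the increments of a multidimensional Brownian motion cannot in general have strong order above $\frac12$ \cite{CC}. The missing information is the L\'evy area, which is expensive to sample. One remedy is to feed the scheme cheap substitutes for the areas, and to ask only that its output can be coupled closely with a true solution. This paper finds the exact rate for two schemes of this kind.

Let $W$ be a standard Brownian motion in $\RR^d$, and consider the Stratonovich equation
\begin{equation}\label{sde}
dx_t=\sum_{k=1}^d V_k(x_t)\circ dW_k(t)+V_0(x_t)\,dt,\qquad t\in[0,1],
\end{equation}
started at a fixed $x_0\in\RR^q$. For $1\le k,l\le d$ put $V_{kl}=(DV_l)V_k$, so that $[V_k,V_l]=V_{kl}-V_{lk}$. Our only hypothesis is
\begin{equation}\tag{H}\label{H}
V_0,\ V_k,\ DV_k\text{ and }V_{kl}\text{ are globally Lipschitz}\qquad(1\le k,l\le d).
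\end{equation}
It holds if $V_0\in\Lip^1$ and $V_1,\dots,V_d\in\Lip^\gamma$ in Stein's sense for some $\gamma\ge2$. It also holds for affine vector fields, such as those of the equation for L\'evy area itself.

\subsection{Pathwise approximation schemes}

Let $h=1/N$ and $m=d(d-1)/2$, and index the coordinates of $\RR^m$ by the pairs $k<l$. For $u,w\in\RR^d$ and $a\in\RR^m$ write
\[
(u\wedge w)_{kl}=u_kw_l-u_lw_k,\qquad V(x)w=\sum_k w_kV_k(x),\qquad F(x)a=\sum_{k<l}a_{kl}[V_k,V_l](x).
\]
The L\'evy area of the $j$th step is $A^{(j)}=\frac12\int_{jh}^{(j+1)h}(W(t)-W(jh))\wedge dW(t)$. Davie's substitute \cite{D1} is
\begin{equation}\label{B}
B^{(j)}=z^{(j)}\wedge W^{(j)}+\lambda^{(j)},\qquad 0\le j<N,
\end{equation}
where $W^{(j)}\sim N(0,hI_d)$, $z^{(j)}\sim N(0,\frac h{12}I_d)$ and $\lambda^{(j)}\sim N(0,\frac{h^2}{12}I_m)$ are all independent. The log-ODE scheme of Flint and Lyons \cite{FL} and the Milstein scheme of Davie start at $x_0$ and are given by
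\begin{equation}\label{schemes}
x^h_{j+1}=\exp\big(hV_0+VW^{(j)}+FB^{(j)}\big)(x^h_j),\qquad
\tilde x^h_{j+1}=\Phi\big(\tilde x^h_j,W^{(j)},B^{(j)}\big).
\end{equation}
Here $\exp$ is the time-one flow of a vector field, and
\[
\Phi(x,w,a)=x+hV_0(x)+V(x)w+\tfrac12\sum_{k,l}w_kw_lV_{kl}(x)+F(x)a .
\]
We compare a scheme $y=(y_n)_{n\le N}$ with the solution through
\[
\Ww_p(x,y)=\inf\Big\|\max_{n\le N}|x_{nh}-y_n|\Big\|_p,\qquad
\widetilde\Ww_p(x,y)=\inf\max_{n\le N}\|x_{nh}-y_n\|_p ,
\]
where both infima run over all couplings of the two sequences.

\begin{Theorem}\label{main}
Assume \eqref{H}, and let $y$ be either scheme in \eqref{schemes}. For every $p\in[1,\infty)$ there are constants $C$ and $N_0$, depending on $p$ and on the equation, such that for $N\geq N_0$
\begin{equation}\label{rates}
\Ww_p(x,y)\le Ch\log(1/h),\qquad \widetilde\Ww_p(x,y)\le Ch .
\end{equation}
More precisely, there is a coupling of $W$ with the variables in \eqref{B}, depending only on $d$ and $N$, in which the $W^{(j)}$ are the increments of $W$ and the sums $\Delta_n=\sum_{j<n}(A^{(j)}-B^{(j)})$ satisfy
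\begin{gather}
\max_{n\le N}\EE\exp\big(c|\Delta_n|/h\big)\le2\qquad\text{for some }c=c(d)>0,\label{area}\\
\Big\|\max_{n\le N}\big|x_{nh}-y_n-F(x_{nh})\Delta_n\big|\Big\|_p\le Ch .\label{expansion}
\end{gather}
One may take $N_0=2$ if $y=\tilde x^h$, or if the vector fields are bounded.
\end{Theorem}

By \eqref{expansion}, the logarithm can appear only in the directions of the brackets. It does appear when one of these directions is new.

\begin{Theorem}\label{lower}
Assume \eqref{H}. Suppose that $V_1(x_0),\dots,V_d(x_0)$ are linearly independent and that some $[V_k,V_l](x_0)$ lies outside their span. Then there is $c>0$ such that, for either scheme $y$ and all large $N$,
\[
\Ww_1(x,y)\ge ch\log(1/h),\qquad \widetilde\Ww_1(x,y)\ge ch .
\]
\end{Theorem}

An example with smooth bounded fields is $V_1=\partial_1$, $V_2=\partial_2+\sin(x_1)\partial_3$ on $\RR^3$, started at $0$. So neither rate in \eqref{rates} can be improved by assuming more regularity.

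\subsection{Previous research}

The closest result is the main theorem of \cite{FL}. It gives $\Ww_2(x,x^h)\le Ch^{1-2/\gamma-\varepsilon}$ when $V_0\in\Lip^1$ and $V_1,\dots,V_d\in\Lip^\gamma$ with $\gamma>2$. This beats the Euler rate only for $\gamma>4$. We take from \cite{FL} the idea of coupling the areas alone, over common increments and without reference to the vector fields. For such a coupling Flint \cite{F} proved $\max_n\|\Delta_n\|_p\le C_ph\log(1/h)$, and \eqref{area} removes this logarithm. Wasserstein rates above $\frac12$ under ellipticity, for other schemes, are in \cite{AJK1,AJK2,CMT,D2}.

The couplings in \cite{D1,F,FL} adapt the dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT}, whose vector versions are due to Einmahl and Zaitsev \cite{E,Z}. Ours is built from a velocity field instead. Bounding a Wasserstein distance by the speed of a curve of measures is the method of Otto and Villani \cite{OV}. It was combined with Stein's method in \cite{LNP,Bo}, and with higher-order Stein kernels in \cite{Fa}. Chatterjee \cite{Ch} used Stein kernels to prove a KMT theorem, and \cite{FSWW,LA} are recent coupling results based on related tools.

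We also need order one for the ordinary Milstein and log-ODE \cite{CG} schemes when the drift is merely Lipschitz. For such drifts, order one is known for a randomised Milstein scheme \cite{KW}, and order $1-\varepsilon$ for the usual one under uniform ellipticity \cite{GLL}. We prove what is needed in Section~\ref{s-logode}.

\subsection{Connections with Davie's conjecture}

Davie \cite{D1} treats It\^o equations without drift, which is the case $V_0=-\frac12\sum_kV_{kk}$. He proves $\widetilde\Ww_2(x,\tilde x^h)\le Ch$ provided that the $V_k$ and their brackets span $\RR^q$ in a quantitative sense. He conjectured that this condition might be unnecessary; see the discussion in \cite[\S1.3]{FL}. The second bound in \eqref{rates} proves the conjecture for all equations satisfying \eqref{H}.

Davie also proved the lower bound $ch\log(1/h)$ for the L\'evy area equation, and Theorem~\ref{lower} extends his example. The observation that vanishing third moments lead to a KMT error which is bounded at each fixed time is in \cite{D1} as well.

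\subsection{Outline and notation of the paper}

A KMT coupling looks into the future, so martingale estimates do not apply directly to the difference of two schemes. The rough path estimates of \cite{FL} get around this, at the cost of the factor $h^{-2/\gamma-\varepsilon}$. We join the law of the true areas to the law of the substitutes by a curve of product measures. At each point of the curve the scheme has independent steps, and only the velocity anticipates. The velocity is a sum of local terms over dyadic scales $\ell$. The first three conditional moments are constant along the curve, and as a result scale $\ell$ contributes only $\ell^{-1/2}$.

Section~\ref{s-tools} collects standard tools, and Section~\ref{s-logode} reduces the problem to the Milstein scheme. The curve is defined in Section~\ref{s-curve} and the coupling in Section~\ref{s-coupling}. Section~\ref{s-linear} differentiates the scheme along the curve. Theorems~\ref{main} and~\ref{lower} are proved in Sections~\ref{s-proof} and~\ref{s-lower}. For $d=1$ there are no areas and Theorem~\ref{main} follows from Proposition~\ref{strong}, so from Section~\ref{s-curve} on we take $d\ge2$.

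\begin{Notation}
For a family of random variables $\zeta$, we write $\zeta=O(\delta)$ if for every $p<\infty$ there are $C_p$ and $N_p$ such that $\|\zeta\|_p\le C_p\delta$ for $N\ge N_p$, uniformly in all other indices and parameters. Such bounds multiply by H\"older's inequality, and they survive conditional expectation. Constants may depend on $d$, $q$, $x_0$, and on the Lipschitz constants and values at $0$ of the functions in \eqref{H}. In Sections~\ref{s-curve} and~\ref{s-coupling}, $C$ and $c$ depend only on $d$. The set of powers of two in $[1,N]$ is denoted by $\Dd$.
\end{Notation}

\section{Elements of martingale and transport theory}\label{s-tools}

\subsection{Moment inequalities}

Let $p\ge2$. For martingale differences $\zeta_j$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{bdg}
\Big\|\max_n\Big|\sum_{j<n}\zeta_j\Big|\Big\|_p\le C_p\Big(\sum_j\|\zeta_j\|_p^2\Big)^{1/2}.
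\end{equation}
Suppose instead that the $\zeta_j$ are independent and centred, with $\|\zeta_j\|_p\le\omega_jp$ for all $p\geq2$. Bernstein's inequality \cite[\S2.8]{Ve} then gives, with $C$ independent of $p$,
\begin{equation}\label{bern}
\Big\|\sum_j\zeta_j\Big\|_p\le C\sqrt p\,\Big(\sum_j\omega_j^2\Big)^{1/2}+Cp\max_j\omega_j .
\end{equation}
Finally, any random variables satisfy $\|\max_{j\le N}|\zeta_j|\|_p\le(N+1)^{1/p}\max_j\|\zeta_j\|_p$. Taking $p$ large, we get
\begin{equation}\label{max}
\begin{aligned}
\zeta_j=O(\delta)&\ \Longrightarrow\ \max_{j\le N}|\zeta_j|=O(N^\varepsilon\delta)\quad\text{for each }\varepsilon>0,\\
\|\zeta_j\|_p\le Cp\ \text{ for all }p\geq2&\ \Longrightarrow\ \max_{j\le N}|\zeta_j|=O(\log N).
\end{aligned}
\end{equation}

\subsection{Controlled sequences}

We work with filtrations $(\Ff_j)$ for which $W^{(j)}$ is $\Ff_{j+1}$-measurable and independent of $\Ff_j$. Put $W^{(i,j)}=W^{(i)}+\dots+W^{(j-1)}$. The symbol $\Theta_j$ stands for a non-negative variable that is independent of $\Ff_j$ and is $O(1)$. It may change from line to line.

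\begin{Lemma}\label{gronwall}
Let $(e_j)_{j\le N}$ be adapted, with $e_{j+1}=e_j+\mu_j+\nu_j+R_j$. Suppose that the $\mu_j$ are martingale differences, that $|\mu_j|\le\sqrt h\,\Theta_j|e_j|$ and $|\nu_j|\le h\Theta_j|e_j|$, and that $|e_0|+\max_n|\sum_{j<n}R_j|=O(\delta)$. Then $\max_n|e_n|=O(\delta)$.
\end{Lemma}
\begin{proof}
By \eqref{bdg}, the numbers $u_n=\|\max_{j\le n}|e_j|\|_p$ satisfy $u_n^2\le C_p\delta^2+C_ph\sum_{j<n}u_j^2$. Apply the discrete Gronwall inequality.
\end{proof}

The next notion is modelled on Gubinelli's controlled paths \cite{Gu}.

\begin{Definition}
An adapted sequence $(y_j)_{j\le N}$ is \emph{controlled} if $\max_j|y_j|=O(1)$ and $y_{j+1}-y_j-V(y_j)W^{(j)}=O(h)$.
\end{Definition}

Applying \eqref{bdg} first to $\sum_nV(y_n)W^{(n)}$ and then to $\sum_n(V(y_n)-V(y_i))W^{(n)}$, we see that a controlled sequence satisfies, for $i\le j$,
\begin{equation}\label{ctrl}
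y_j-y_i=O\big(\sqrt{(j-i)h}\big),\qquad y_j-y_i-V(y_i)W^{(i,j)}=O\big((j-i)h\big).
\end{equation}
An adapted sequence started at $x_0$ is controlled whenever
\begin{equation}\label{ctrl2}
|y_{j+1}-y_j-V(y_j)W^{(j)}|\le h\Theta_j(1+|y_j|),
\end{equation}
by Lemma~\ref{gronwall} with $e_j=(1,y_j)$. This covers every Milstein sequence whose area input at step $j$ is $O(h)$ and independent of $\Ff_j$.

\subsection{The superposition principle}

\begin{Theorem}[{\cite[Theorem 8.2.1]{AGS}}]\label{superposition}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures on a Euclidean space. Suppose that it solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$ on $(0,1)$ in the sense of distributions, where $v$ is a Borel vector field with $\int_0^1\!\int|v_t|^2d\mu_t\,dt<\infty$. Then there is a random absolutely continuous path $\hat Z$ such that $\hat Z^t$ has law $\mu_t$ for every $t$ and, almost surely, $\hat Z^t=\hat Z^0+\int_0^tv_s(\hat Z^s)\,ds$ for all $t$.
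\end{Theorem}

\section{Log-ODE and Milstein methods}\label{s-logode}

Let $X^A$ be the Milstein scheme with the true increments and areas: $X^A_0=x_0$ and $X^A_{j+1}=\Phi(X^A_j,W^{(j)},A^{(j)})$. No coupling is involved in this section.

\begin{Proposition}\label{strong}
Under \eqref{H}, $\max_n|x_{nh}-X^A_n|=O(h)$ and $\max_n|x^h_n-\tilde x^h_n|=O(h)$.
\end{Proposition}

The local errors have conditional means that may be as large as $h^{3/2}$, so we need cancellation between steps. For a Lipschitz function $f$ and $\theta\in[0,1]$ put
\[
Q_\theta f(x)=\EE f\big(x+\theta V(x)W^{(0)}\big)-f(x).
\]
The proof of the next lemma splits each scale into a martingale and a conditional mean, as in L\^e's stochastic sewing lemma \cite{Le}.

\begin{Lemma}\label{quad}
If $y$ is controlled and $f$ is Lipschitz, then $\max_n|\sum_{j<n}Q_\theta f(y_j)|=O(1)$, uniformly in $\theta\in[0,1]$.
\end{Lemma}
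\begin{proof}
We have $Q_1f(y_j)=\EE[f(y_{j+1})-f(y_j)\mid\Ff_j]+O(h)$. So, up to $O(1)$, the sum for $\theta=1$ is $f(y_n)-f(y_0)$ minus a martingale with increments $O(\sqrt h)$. By \eqref{bdg} this settles $\theta=1$. It remains to treat $Q_\theta f-\theta^2Q_1f$.

Let $\varphi_v$ be the law $N(0,vI_d)$, identified with its density when $v>0$. For $\ell=1,2,4,\dots$ define
\[
\pi_\ell=\varphi_{\ell-1+\theta^2}-\theta^2\varphi_\ell-(1-\theta^2)\varphi_{\ell-1},\qquad
f_\ell(x)=\int f\big(x+\sqrt h\,V(x)w\big)\,\pi_\ell(dw).
\]
Then $f_1=Q_\theta f-\theta^2Q_1f$ and $\pi_{2\ell}=\pi_\ell*\varphi_\ell$. For $\ell\ge2$ the density $\pi_\ell$ is an error of linear interpolation in $v$, so $|\pi_\ell|\le\int_{\ell-1}^{\ell}|\partial_v^2\varphi_v|\,dv$. By scaling,
\begin{equation}\label{pi}
\int|\pi_\ell|(dw)\le C\ell^{-2},\qquad\int|w|\,|\pi_\ell|(dw)\le C\ell^{-3/2},
\end{equation}
and this is also true for $\ell=1$. Since $\pi_\ell$ has total mass zero,
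\begin{equation}\label{fl}
|f_\ell(x)|\le C\sqrt h\,\ell^{-3/2}(1+|x|).
\end{equation}

Let $j+\ell\le N$. The convolution identity gives
\[
f_{2\ell}(y_j)=\EE\Big[\int f\big(y_j+V(y_j)W^{(j,j+\ell)}+\sqrt h\,V(y_j)w\big)\pi_\ell(dw)\Bigm|\Ff_j\Big].
\]
By \eqref{ctrl}, the argument of $f$ here differs from $y_{j+\ell}+\sqrt h\,V(y_{j+\ell})w$ by at most $O(\ell h)+O(h\sqrt\ell)|w|$. Hence \eqref{pi} yields
\[
f_\ell(y_{j+\ell})-f_{2\ell}(y_j)=\mu_j+O(h/\ell),\qquad \mu_j=f_\ell(y_{j+\ell})-\EE[f_\ell(y_{j+\ell})\mid\Ff_j].
\]
For $\ell\in\Dd$ we can therefore split $\sum_{j<n}(f_\ell-f_{2\ell})(y_j)$ into three parts, and bound the maximum over $n$ of each.
\begin{itemize}
\item The terms $O(h/\ell)$ contribute $O(1/\ell)$.
\item The $\mu_j$ are martingale differences along each residue class modulo $\ell$. By \eqref{bdg} and \eqref{fl} they contribute $O(\ell\sqrt{N/\ell}\,\sqrt h\,\ell^{-3/2})=O(1/\ell)$.
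\item There are at most $2\ell$ unmatched end terms. By \eqref{fl} they contribute $O(\sqrt{h/\ell})$, which is $O(1/\ell)$.
\end{itemize}
Now sum over $\ell\in\Dd$. For the first power of two $\ell>N$, \eqref{fl} gives $\sum_{j<N}|f_\ell(y_j)|=O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strong}]
Let $(y_j,\alpha^{(j)})$ be either $(x_{jh},A^{(j)})$ or $(x^h_j,B^{(j)})$, with the natural filtration of the driving noise, and put $R_j=y_{j+1}-\Phi(y_j,W^{(j)},\alpha^{(j)})$. We show that $y$ is controlled and that
\begin{equation}\label{local}
R_j=O(h^{3/2}),\qquad\max_n\Big|\sum_{j<n}\EE[R_j\mid\Ff_j]\Big|=O(h).
\end{equation}
Then $\max_n|\sum_{j<n}R_j|=O(h)$ by \eqref{bdg}. The proposition follows by applying Lemma~\ref{gronwall} to the difference between $y$ and the Milstein sequence with the same inputs.

\emph{The SDE.} The It\^o drift $\bar V_0=V_0+\frac12\sum_kV_{kk}$ is Lipschitz. Standard estimates give $\sup_t|x_t|=O(1)$ and $x_t-x_s-V(x_s)(W(t)-W(s))=O(t-s)$, so $y$ is controlled. Write $W_j(t)=W(t)-W(jh)$. With integrals over $[jh,(j+1)h]$,
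\[
R_j=\int\big(\bar V_0(x_t)-\bar V_0(y_j)\big)dt+\sum_l\int\big(V_l(x_t)-V_l(y_j)-DV_l(y_j)V(y_j)W_j(t)\big)dW_l(t).
\]
The first integrand is $O(\sqrt h)$ and the others are $O(h)$. Hence $R_j=O(h^{3/2})$ and
\[
\EE[R_j\mid\Ff_j]=h\int_0^1Q_{\sqrt s}\bar V_0(y_j)\,ds+O(h^2).
\]
Lemma~\ref{quad} now gives \eqref{local}.

\emph{The log-ODE scheme.} Write $y,w,b$ for $y_j,W^{(j)},B^{(j)}$, and let $\zeta(s)$ solve
\[
\dot\zeta=hV_0(\zeta)+V(\zeta)w+F(\zeta)b,\qquad\zeta(0)=y .
\]
With $\kappa=C(h+|w|+|b|)$, Gronwall's inequality gives $|\zeta(s)-y|\le\kappa e^\kappa(1+|y|)$ for $s\le1$. Since $|b|/h$ has an exponential moment, $e^\kappa=O(1)$. This is the only place where the thresholds $N_p$ are needed. It follows that \eqref{ctrl2} holds, so the scheme is controlled. Put
\[
u(s)=y+sV(y)w,\qquad\varrho(s)=shV_0(y)+sF(y)b+\tfrac{s^2}2\sum_{k,l}w_kw_lV_{kl}(y).
\]
Substituting into the ODE gives first $\zeta(s)=u(s)+O(h)$, and then $\zeta(s)=u(s)+\varrho(s)+O(h^{3/2})$. At $s=1$ this says that $R_j=O(h^{3/2})$. One more substitution gives
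\[
\zeta(1)-y=\int_0^1\Big(hV_0(u(s))+F(u(s))b+V(u(s))w+\sum_lw_lDV_l(y)\varrho(s)\Big)ds+O(h^2).
\]
The second and fourth terms have conditional mean zero, because $\EE[b\mid w]=0$ and the odd moments of $w$ vanish. For the third, Gaussian integration by parts gives
\[
\EE[w_lV_l(u(s))\mid\Ff_j]=sh\,\EE[DV_l(u(s))V_l(y)\mid\Ff_j].
\]
Moreover $DV_l(u(s))V_l(y)=V_{ll}(u(s))-s\,DV_l(y)^2V(y)w+O(h)$, and the middle term is centred. Subtracting the conditional mean of $\Phi(y,w,b)-y$, we find
\[
\EE[R_j\mid\Ff_j]=h\int_0^1\Big(Q_sV_0(y)+s\sum_lQ_sV_{ll}(y)\Big)ds+O(h^2).
\]
Again Lemma~\ref{quad} gives \eqref{local}.
\end{proof}

\section{Gaussian approximations of L\'evy area}\label{s-curve}

\subsection{A curve from the true area to its substitute}

Let $\xi,\sG,\sX_r,\sY_r$ ($r\ge1$) be standard Gaussian vectors in $\RR^d$, and let $\sG'$ be one in $\RR^m$. Let $\eta^1,\eta^2,\eta^3\in\RR^m$ have coordinates with the Laplace density $\frac12e^{-|x|}$. All these vectors, and all their coordinates, are independent. Put
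\[
\Lambda_r=2^{-1/2}\,\sX_r\wedge(\sY_r+\sqrt2\,\xi),\qquad c_r=\frac1{\sqrt2\,\pi r},\qquad\text{so that}\quad\sum_rc_r^2=\frac1{12}.
\]
The Fourier expansion of the Brownian bridge \cite{KPW,Wi} shows that $(\xi,\sum_rc_r\Lambda_r)$ has the law of $(h^{-1/2}W(h),h^{-1}A^{(0)})$.

We switch off the modes $\Lambda_r$, highest first, and make up the lost variance with the other variables. The Laplace variables are there because they allow integration by parts with bounded weights. Fix a smooth $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,1]$, is positive on $(1,2)$ and vanishes on $[2,\infty)$. For $t\in[0,1]$ set
\begin{gather*}
c_r(t)=c_r\chi(3rt^2),\qquad\rho(t)=\Big(\frac1{12}-\sum_rc_r(t)^2\Big)^{1/2},\qquad\vartheta(t)=\frac\pi2\big(1-\chi(3t^2-1)\big),\\
\sigma=\frac{\rho\cos\vartheta}{\sqrt6},\qquad\tau=\rho\sin\vartheta,
\end{gather*}
and
\begin{equation}\label{curve}
a^t=\sum_rc_r(t)\Lambda_r+\rho(t)\,\sG\wedge\xi+\sigma(t)(\eta^1+\eta^2+\eta^3)+\tau(t)\,\sG'.
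\end{equation}
Then $a^0$ is the rescaled true area, and $a^1=12^{-1/2}(\sG\wedge\xi+\sG')$ is the rescaled substitute \eqref{B}. Given $\xi$, the terms of \eqref{curve} are independent and centred. So $t\mapsto a^t$ is continuous in $L^2$, and $a^t=O(1)$ by \eqref{bdg}. Locally on $(0,1]$ the sum is finite and its coefficients are smooth.

\begin{Lemma}\label{speed}
On $(0,1)$ we have $\sigma>0$, $|\dot\sigma|\le C$ and $\sum_rc_r(t)^2|\dot c_r(t)|\le C\sigma(t)^2$.
\end{Lemma}
\begin{proof}
If $\dot c_r(t)\ne0$ then $1<3rt^2<2$. There are at most $t^{-2}$ such $r$, and for each of them $c_r\le Ct^2$ and $|\dot c_r(t)|\le Ct$. Hence $|\rho\dot\rho|\le Ct$ and $\sum_rc_r(t)^2|\dot c_r(t)|\le Ct^3$. On the other hand $\rho^2\ge\sum_{r\ge2/(3t^2)}c_r^2\ge ct^2$. This shows that $\sigma>0$ and that $\dot\rho$ and $\dot\sigma$ are bounded. Finally, if some $\dot c_r(t)\ne0$ then $3t^2<2$, so $\vartheta(t)=0$ and $\sigma^2=\rho^2/6\ge ct^2$.
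\end{proof}

\subsection{Integration by parts}

Below, $f$ is smooth and bounded with bounded derivatives. A Laplace variable $\eta$ satisfies
\begin{equation}\label{laplace}
\EE f'(\eta)=\EE[\sgn(\eta)f(\eta)],\qquad\EE[\eta f(\eta)]=2\EE f'(\eta)+\EE[\eta f''(\eta)].
\end{equation}
The second identity follows by applying the first to $(1+|x|)f(x)$ and to $xf'(x)$.

Let $\alpha,\beta,\gamma$ denote coordinates of $\RR^m$, and let $E_\alpha$ be the antisymmetric matrix with $u^\top E_\alpha w=(u\wedge w)_\alpha$. Put
\[
\Pi_{\alpha\beta}=E_\alpha\xi\cdot E_\beta\xi,\qquad P_{\alpha\beta}=\tfrac14(E_\alpha^\top E_\beta+E_\beta^\top E_\alpha),\qquad
\sT^r_{\alpha\beta\gamma}=2^{-1/2}\,\sX_r^\top E_\gamma P_{\alpha\beta}(\sY_r+2\sqrt2\,\xi).
\]
Note that $\Pi$ is the covariance of $\sG\wedge\xi$ given $\xi$.

\begin{Lemma}\label{mode}
Write $\EE_\xi$ for expectation given $\xi$. Then $\EE_\xi\sT^r=0$, $\|\sT^r\|_p\le Cp$ for all $p\ge2$, and
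\[
\EE_\xi[(\Lambda_r)_\alpha f(\Lambda_r)]=\sum_\beta(I+\Pi)_{\alpha\beta}\,\EE_\xi[\partial_\beta f(\Lambda_r)]+\sum_{\beta,\gamma}\EE_\xi[\sT^r_{\alpha\beta\gamma}\,\partial_\beta\partial_\gamma f(\Lambda_r)].
\]
\end{Lemma}
\begin{proof}
Each entry of $\sT^r$ is a bilinear form in $\sX_r$ and an independent Gaussian vector, which gives the first two claims. Drop the index $r$ and put $\tilde\sY=\sY+\sqrt2\,\xi$. Integration by parts in $\sX$ turns the left side of the identity into $\sum_\beta\EE_\xi[\tilde\sY^\top P_{\alpha\beta}\tilde\sY\,\partial_\beta f(\Lambda)]$. Since $\operatorname{tr}P_{\alpha\beta}=\delta_{\alpha\beta}$,
\[
\tilde\sY^\top P_{\alpha\beta}\tilde\sY-(I+\Pi)_{\alpha\beta}=\sY\cdot u-\operatorname{div}_{\sY}u,\qquad\text{where }u=P_{\alpha\beta}(\sY+2\sqrt2\,\xi).
\]
Now integrate by parts in $\sY$, and use $u\cdot\nabla_{\sY}\Lambda_\gamma=\sT_{\alpha\beta\gamma}$.
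\end{proof}

Take an independent copy of all the variables above at each \emph{site} $j=0,1,2,\dots$, and put $Z^t=(\xi_j,a^t_j)_{j<N}$. For a function $\phi$ of $Z^t$, let $\partial_j\phi$ be its gradient in $a_j$. It is zero for $j\ge N$. A colon denotes full contraction of tensors, and the superscript of $\eta$ is read modulo $3$.

\begin{Lemma}\label{third}
For each $t\in(0,1)$ there are random symmetric $3$-tensors $T^s_j$, $s=1,2,3$, such that for all $\phi\in C_c^\infty$
\begin{equation}\label{deriv}
\frac d{dt}\EE\phi(Z^t)=\sigma^2\sum_{s=1}^3\sum_{j<N}\EE\big[T^s_j:\partial_j^{\otimes3}\phi(Z^t)\big].
\end{equation}
Each $T^s_j$ is a function of the variables at site $j$ other than $\eta_j^{s+1}$ and $\eta_j^{s+2}$. It satisfies $\EE[T^s_j\mid\xi_j]=0$ and $\|T^s_j\|_p\le Cp$ for all $p\ge2$.
\end{Lemma}
\begin{proof}
The derivative is $\sum_j\EE[\dot a^t_j\cdot\partial_j\phi]$. Differentiate \eqref{curve}, and apply Lemma~\ref{mode}, \eqref{laplace} or Gaussian integration by parts to each term. The coefficient of $\partial_j^{\otimes2}\phi$ is
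\[
\sum_rc_r(t)\dot c_r(t)\,(I+\Pi)+\rho\dot\rho\,\Pi+(6\sigma\dot\sigma+\tau\dot\tau)I .
\]
It vanishes, because $6\sigma^2+\tau^2=\rho^2$ and $\sum_rc_r(t)^2+\rho^2$ is constant. The coefficient of $\partial_j^{\otimes3}\phi$ is
\[
\sum_rc_r(t)^2\dot c_r(t)\,\sT^r+\sigma^2\dot\sigma\sum_{s=1}^3\operatorname{diag}(\eta^s),
\]
where $\operatorname{diag}(\eta)$ is the diagonal $3$-tensor with entries $\eta_\alpha$. Let $T^s=\dot\sigma\operatorname{diag}(\eta^s)$ for $s=2,3$. Let $T^1$ be $\dot\sigma\operatorname{diag}(\eta^1)$ plus the symmetrisation of $\sigma^{-2}\sum_rc_r(t)^2\dot c_r(t)\sT^r$. The stated properties follow from Lemmas~\ref{speed} and~\ref{mode}.
\end{proof}

\section{Wasserstein coupling of L\'evy area}\label{s-coupling}

We now turn \eqref{deriv} into a continuity equation. Many velocity fields represent the same curve, and we choose one whose partial sums are small.

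\begin{Proposition}\label{velocity}
For $t\in(0,1)$ there are random vectors $U_i=U^t_i\in\RR^m$, $i\ge0$, measurable in $t$, with the following properties uniformly in $t$.
\begin{itemize}
\item[(a)] $\frac d{dt}\EE\phi(Z^t)=\sum_{i<N}\EE[U_i\cdot\partial_i\phi(Z^t)]$ for all $\phi\in C_c^\infty$.
\item[(b)] The sums $S_n=\sum_{i<n}U_i$ satisfy $\|S_n\|_p\le Cp$ for all $n$ and all $p\ge2$.
\item[(c)] There is a decomposition $U=\sum_{\ell\in\Dd}\sum_{0\le b<N/\ell}U^{\ell,b}$. The block $U^{\ell,b}$ vanishes outside the interval $[b\ell,(b+5)\ell)$, is a function of the sites in that interval, and satisfies
\[
\sum_iU^{\ell,b}_i=0,\qquad\EE\big[U^{\ell,b}_i\bigm|(\xi_j)_{j\ge0}\big]=0,\qquad U^{\ell,b}_i=O(\ell^{-3/2}).
\]
\end{itemize}
\end{Proposition}
\begin{proof}
We treat one value of $s$ in \eqref{deriv} and add the three fields at the end. Write
\[
T_j=T_j^s,\qquad\epsilon_i=\sgn\eta_i^{s+1},\qquad\epsilon'_i=\sgn\eta_i^{s+2},
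\]
with signs taken coordinatewise. The family $(\xi_j,T_j)_j$ is independent of these signs.

\emph{Construction.} For a power of two $\ell$, define the window $I_\ell(j)=\{j+\ell-1,\dots,j+2\ell-2\}$, which has $\ell$ elements. Let $\partial_{j,\ell}$, $\epsilon_{j,\ell}$ and $\epsilon'_{j,\ell}$ be the averages of $\partial_i$, $\epsilon_i$ and $\epsilon'_i$ over $i\in I_\ell(j)$. Then $\partial_{j,1}=\partial_j$, and $\partial_{j,\ell}\phi=0$ for $\ell>N$. So, by telescoping and the symmetry of $T_j$,
\[
T_j:\partial_j^{\otimes3}\phi=\sum_{\ell\in\Dd}T_j:(\partial_{j,\ell}-\partial_{j,2\ell})\otimes\big(\partial_{j,\ell}\otimes\partial_{j,\ell}+\partial_{j,\ell}\otimes\partial_{j,2\ell}+\partial_{j,2\ell}\otimes\partial_{j,2\ell}\big)\phi .
\]
Multiply by $\sigma^2$ and take expectations. We use the first identity of \eqref{laplace} twice: in the variables $\eta^{s+1}_i$ for the second derivative slot, and in the variables $\eta^{s+2}_i$ for the third. Each use absorbs one factor $\sigma$, and neither differentiates $T_j$ or the other weight. The bracket is thereby replaced by the matrix
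\[
w_{j,\ell}=\epsilon_{j,\ell}\otimes\epsilon'_{j,\ell}+\epsilon_{j,\ell}\otimes\epsilon'_{j,2\ell}+\epsilon_{j,2\ell}\otimes\epsilon'_{j,2\ell}.
\]
Also $\partial_{j,\ell}-\partial_{j,2\ell}=\sum_i\psi_\ell(i-j)\partial_i$, where
\[
\psi_\ell=\ell^{-1}\mathbf 1_{I_\ell(0)}-(2\ell)^{-1}\mathbf 1_{I_{2\ell}(0)}.
\]
Hence (a) holds with
\begin{equation}\label{U}
U_i=\sum_{\ell\in\Dd}\sum_{j<N}\psi_\ell(i-j)\,T_jw_{j,\ell},
\end{equation}
where $T_jw_{j,\ell}\in\RR^m$ is the contraction over the last two indices. The signs are bounded, and Khintchine's inequality gives $\|\epsilon_{j,\ell}\|_p\le C\sqrt{p/\ell}$, and the same for $\epsilon'$. So
\begin{equation}\label{w}
|w_{j,\ell}|\le C,\qquad\|w_{j,\ell}\|_p\le Cp/\ell .
\end{equation}

\emph{Proof of (b).} The partial sums $\Psi_\ell(n)=\sum_{i<n}\psi_\ell(i)$ lie in $[0,1]$ and vanish unless $\ell\le n<4\ell$. We have
\[
S_n=\sum_{j<N}T_j\omega_j,\qquad\omega_j=\sum_{\ell\in\Dd}\Psi_\ell(n-j)\,w_{j,\ell}.
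\]
At most two scales contribute to each $\omega_j$, so $|\omega_j|\le C$. The scale $\ell$ contributes for at most $3\ell$ values of $j$. By \eqref{w},
\[
\Big\|\sum_j|\omega_j|^2\Big\|_{p/2}\le C\sum_{\ell\in\Dd}\ell\min(1,p^2/\ell^2)\le Cp .
\]
Given the signs, the $T_j\omega_j$ are independent and centred. Applying \eqref{bern} conditionally, we get
\[
\|S_n\|_p\le C\sqrt p\,\Big\|\sum_j|\omega_j|^2\Big\|_{p/2}^{1/2}+Cp\le Cp .
\]

\emph{Proof of (c).} Let $U^{\ell,b}$ be the part of \eqref{U} with scale $\ell$ and with $b\ell\le j<(b+1)\ell$. The windows involved lie in $[b\ell,(b+5)\ell)$, and $\sum_i\psi_\ell(i)=0$. The conditional mean is zero because each $T_j$ is centred given the $\xi$'s and the signs. Finally, $|\psi_\ell|\le1/\ell$. So \eqref{bdg}, applied given the signs, and \eqref{w} yield $U_i^{\ell,b}=O(\ell^{-1}\cdot\ell^{1/2}\cdot\ell^{-1})$.
\end{proof}

From now on $U^t$ stands for $(U^t_i)_{i<N}$.

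\begin{Proposition}\label{flow}
There are processes $\hat Z^t=(\hat\xi_j,\hat a^t_j)_{j<N}$ and $\hat U^t$, with $\hat\xi$ constant in $t$ and $\hat a^t=\hat a^0+\int_0^t\hat U^s\,ds$, such that $\hat Z^t$ has the law of $Z^t$ for every $t\in[0,1]$. Moreover, for almost every $t$,
\begin{equation}\label{jensen}
\|\Nn(\hat Z^t,\hat U^t)\|_p\le\|\Nn(Z^t,U^t)\|_p
\end{equation}
for all $p\ge1$ and all non-negative Borel functions $\Nn$ that are convex in the second argument.
\end{Proposition}
\begin{proof}
Choose a jointly Borel $v$ with $v_t(Z^t)=\EE[U^t\mid Z^t]$ for almost every $t$. By Proposition~\ref{velocity}(a), the laws of $Z^t$ solve the continuity equation with velocity $0$ in the $\xi$ variables and $v_t$ in the $a$ variables. They are weakly continuous in $t$, and (b) gives the required integrability. Take $\hat Z$ from Theorem~\ref{superposition} and put $\hat U^t=v_t(\hat Z^t)$. Then \eqref{jensen} is the conditional Jensen inequality.
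\end{proof}

We define the coupling of Theorem~\ref{main} by
\begin{equation}\label{coupling}
W^{(j)}=\sqrt h\,\hat\xi_j,\qquad A^{(j)}=h\hat a^0_j,\qquad B^{(j)}=h\hat a^1_j .
\end{equation}
The sequences $(W^{(j)},A^{(j)})_j$ and $(W^{(j)},B^{(j)})_j$ both have the correct law. Sampling from regular conditional distributions on an enlarged space, we obtain a Brownian motion with these increments and areas, and variables $z^{(j)},\lambda^{(j)}$ as in \eqref{B}.

Put $\hat S^t_n=\sum_{i<n}\hat U^t_i$. By \eqref{jensen} and Proposition~\ref{velocity}(b),
\begin{equation}\label{Shat}
\|\hat S^t_n\|_p\le Cp\quad\text{for almost every }t,\qquad\text{and}\qquad\Delta_n=-h\int_0^1\hat S^t_n\,dt .
\end{equation}
Hence $\|\Delta_n\|_p\le Cph$ for all $p\ge2$. Summing the exponential series proves \eqref{area}.

\section{Linearised estimates}\label{s-linear}

In this section we suppose that the functions $V_0$ and $V_{kl}$ in $\Phi$ are $C^1$, with $F$ built from the differences $V_{kl}-V_{lk}$. We use the Lipschitz bounds in \eqref{H}, but never the relation $V_{kl}=(DV_l)V_k$.

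For $Z=(\xi_j,a_j)_{j<N}$ define $X_n=X_n(Z)$ by $X_0=x_0$ and $X_{j+1}=\Phi(X_j,\sqrt h\,\xi_j,ha_j)$. The derivative of $X_n$ when $a$ moves in the direction $U$ is $hY_n(Z,U)$, where
\[
Y_0=0,\qquad Y_{j+1}=(I+M_j)Y_j+F(X_j)U_j,\qquad I+M_j=D_x\Phi(X_j,\sqrt h\,\xi_j,ha_j).
\]

\begin{Proposition}\label{linear}
For $Z=Z^t$ and $U=U^t$ we have $\max_{n\le N}|Y_n-F(X_n)S_n|=O(1)$, uniformly in $t\in(0,1)$.
\end{Proposition}
\begin{proof}
Let $\Ff_j$ be generated by the sites before $j$. Write $W^{(j)}=\sqrt h\,\xi_j$ and $DV(x)w=\sum_kw_kDV_k(x)$. The sequence $X$ is controlled, and
\[
|M_j-DV(X_j)W^{(j)}|\le h\Theta_j,\qquad|M_j|\le\sqrt h\,\Theta_j .
\]

\emph{Step 1: the Jacobian.} Using the operator norm, let $\tilde M_j=M_j\mathbf 1_{\{|M_j|\le1/2\}}$. Then
\[
\big|(I+\tilde M_j)^{\pm1}-I\mp DV(X_j)W^{(j)}\big|\le h\Theta_j .
\]
Define $J_0=I$, $J_{j+1}=(I+\tilde M_j)J_j$ and $K_j=J_j^{-1}$. Lemma~\ref{gronwall} gives $\max_j(|J_j|+|K_j|)=O(1)$. Since $DV$ is bounded and Lipschitz, the argument for \eqref{ctrl} gives, for $i\le j$,
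\[
K_j-K_i=O\big(\sqrt{(j-i)h}\big),\qquad K_j=K_i\big(I-DV(X_i)W^{(i,j)}\big)+O\big((j-i)h\big).
\]
Put $g_j=K_{j+1}F(X_j)$ and $G_n=K_nF(X_n)$. For $i\le j$ put
\[
g_{ij}=K_i\big(I-DV(X_i)W^{(i,j+1)}\big)F\big(X_i+V(X_i)W^{(i,j)}\big).
\]
As $F$ is Lipschitz, for $i\le j<i+5\ell$ and $|n-j|\le5\ell$ we have
\begin{equation}\label{g}
g_j-g_{ij}=O(\ell h),\qquad g_{ij}-G_i=O(\sqrt{\ell h}),\qquad g_j-G_n=O(\sqrt{\ell h}).
\end{equation}
The approximation $g_{ij}$ is useful because it depends only on $\Ff_i$ and $\xi_i,\dots,\xi_j$.

On the event $\Omega_0=\{\max_{j<N}|M_j|\le\frac12\}$, variation of constants gives
\begin{equation}\label{voc}
Y_n-F(X_n)S_n=J_n\sum_{j<n}(g_j-G_n)U_j .
\end{equation}

\emph{Step 2: the blocks.} We show that the sum in \eqref{voc} has maximum $O(1)$. Insert the decomposition of Proposition~\ref{velocity}(c), and fix $\ell\in\Dd$. Blocks with $b\ell\ge n$ contribute nothing.

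Suppose that $(b+5)\ell\le n$, and put $i=b\ell$. The sum then runs over the whole block. The block sums to zero, so $G_n$ may be replaced by $G_i$. By \eqref{g}, the contribution is
\[
\mu_b+O(\ell\cdot\ell h\cdot\ell^{-3/2}),\qquad\text{where}\quad\mu_b=\sum_j(g_{ij}-G_i)U^{\ell,b}_j=O(\ell\cdot\sqrt{\ell h}\cdot\ell^{-3/2})=O(\sqrt h),
\]
and neither term depends on $n$. There are at most $N/\ell$ such blocks, so the remainders total $O(\ell^{-1/2})$.

The variable $\mu_b$ is $\Ff_{(b+5)\ell}$-measurable. The block $U^{\ell,b}$ involves only sites from $i$ onwards, so it is centred given $\Ff_i$ and all the $\xi_j$. Therefore $\EE[\mu_b\mid\Ff_{b\ell}]=0$, and the $\mu_b$ are martingale differences along each residue class of $b$ modulo $5$. By \eqref{bdg}, their partial sums have maximum $O(\sqrt{N/\ell}\,\sqrt h)=O(\ell^{-1/2})$.

There remain at most five blocks, those with $b\ell<n<(b+5)\ell$. For fixed $n$ they contribute $O(\sqrt h)$, by the last bound in \eqref{g}. By \eqref{max}, the maximum over $n$ of this contribution is $O(h^{1/4})$.

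The claim follows, because $\sum_{\ell\in\Dd}(\ell^{-1/2}+h^{1/4})\le C$. This proves the proposition on $\Omega_0$.

\emph{Step 3: the exceptional event.} Markov's inequality gives $\PP(\Omega_0^c)\le C_pNh^{p/2}$ for every $p$, so $\mathbf 1_{\Omega_0^c}=O(N^{-2})$. We have
\[
Y_n=\sum_{j<n}(I+M_{n-1})\cdots(I+M_{j+1})F(X_j)U_j .
\]
The matrix products are $O(1)$ by Lemma~\ref{gronwall}, and $U_j=S_{j+1}-S_j=O(1)$. Hence $\max_n|Y_n-F(X_n)S_n|=O(N^2)$, and $\Omega_0^c$ contributes $O(1)$.
\end{proof}

\section{Application to coupling SDE solutions}\label{s-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the coupling \eqref{coupling}, for which \eqref{area} has been proved. Put $\hat X^t_n=X_n(\hat Z^t)$, so that $\hat X^0=X^A$ and $\hat X^1=\tilde x^h$.

Suppose first that the coefficients of $\Phi$ are $C^1$. The function
\[
\Nn(Z,U)=\max_n\Big|Y_n(Z,U)-F(X_n(Z))\sum_{i<n}U_i\Big|
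\]
is convex in $U$. So the chain rule, \eqref{jensen} and Proposition~\ref{linear} give, for almost every $t$,
\begin{equation}\label{ode}
\max_n\Big|\frac d{dt}\hat X^t_n-hF(\hat X^t_n)\hat S^t_n\Big|=O(h).
\end{equation}
By \eqref{Shat} and \eqref{max}, $\max_n|\hat S^t_n|=O(\log N)$. Also $\max_n|F(\hat X^t_n)|=O(1)$, because $\hat X^t$ has the law of the controlled sequence $X(Z^t)$. Integrating \eqref{ode} in $t$ therefore gives $\max_n|\hat X^t_n-\hat X^0_n|=O(h\log N)$. So in \eqref{ode} we may replace $F(\hat X^t_n)$ by $F(\hat X^0_n)$, at a cost of $O(h^2\log^2N)$. Integrating again and using \eqref{Shat}, we get
\begin{equation}\label{milstein}
\max_n\big|X^A_n-\tilde x^h_n-F(X^A_n)\Delta_n\big|=O(h).
\end{equation}

In general, mollify $V_0$ and the $V_{kl}$ in $\Phi$. The mollified functions converge uniformly, and their Lipschitz constants do not increase. The coupling does not depend on them. So \eqref{milstein} passes to the limit by Fatou's lemma.

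By \eqref{Shat} and \eqref{max}, $\max_n|\Delta_n|=O(h\log N)$. Proposition~\ref{strong} now lets us replace $X^A_n$ by $x_{nh}$ in \eqref{milstein}, and $\tilde x^h_n$ by $x^h_n$. This is \eqref{expansion}. Since $\max_n|F(x_{nh})|=O(1)$, the two bounds in \eqref{rates} follow from $\max_n|\Delta_n|=O(h\log N)$ and $\Delta_n=O(h)$ respectively.

If $y=\tilde x^h$ or the vector fields are bounded, then $y$ has all moments for every $N$. The finitely many $N<N_0$ can then be absorbed into $C$.
\end{proof}

\section{Optimality of the rates}\label{s-lower}

We recover one component of the area from two consecutive points of the path, and then compare tails.

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose a linear functional $\omega$ on $\RR^q$ with $\omega V(x_0)=0$ and $\kappa:=\omega F(x_0)\ne0$. Choose a linear map $L:\RR^q\to\RR^d$ with $LV(x_0)=I_d$. Put $\beta_{kl}=\omega V_{kl}(x_0)$ and
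\[
H(u,u')=\omega(u'-u)-h\,\omega V_0(x_0)-\sum_{k,l}\beta_{kl}\,L_k\Big(\frac{u+u'}2-x_0\Big)\,L_l(u'-u).
\]
For $u,u'$ within distance $1$ of $x_0$, the function $H$ is Lipschitz with a constant independent of $h$.

Let $n=\lfloor N^{1/4}\rfloor$ and $j<n$. The scheme $y$ is controlled, and by \eqref{local}
\begin{equation}\label{onestep}
y_{j+1}=\Phi(y_j,W^{(j)},B^{(j)})+O(h^{3/2}).
\end{equation}
By \eqref{ctrl} we have $\omega V_l(y_j)=\sum_k\beta_{kl}W_k^{(0,j)}+O(nh)$. Hence
\begin{align*}
\omega(y_{j+1}-y_j)&=h\,\omega V_0(x_0)+\sum_{k,l}\beta_{kl}\big(W_k^{(0,j)}+\tfrac12W_k^{(j)}\big)W_l^{(j)}+\kappa\cdot B^{(j)}+O(nh^{3/2}),\\
L(y_j-x_0)&=W^{(0,j)}+O(nh),\qquad L(y_{j+1}-y_j)=W^{(j)}+O(\sqrt n\,h).
\end{align*}
So $H(y_j,y_{j+1})=\kappa\cdot B^{(j)}+O(h^{5/4})$. The same computation applies to the solution, with $A^{(j)}$ in place of $B^{(j)}$. By \eqref{max},
\begin{equation}\label{recover}
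\begin{aligned}
\max_{j<n}|H(y_j,y_{j+1})-\kappa\cdot B^{(j)}|&=O(h^{9/8}),\\
\max_{j<n}|H(x_{jh},x_{(j+1)h})-\kappa\cdot A^{(j)}|&=O(h^{9/8}).
\end{aligned}
\end{equation}
By \eqref{ctrl} and \eqref{max}, both sequences stay within distance $1$ of $x_0$ up to step $n$, with probability tending to one.

Let $s>0$ be the operator norm of the antisymmetric matrix $E_\kappa=\sum_\alpha\kappa_\alpha E_\alpha$. After a rotation of $\RR^d$, the variable $\kappa\cdot A^{(j)}/h$ is a linear combination of independent planar L\'evy areas, with largest coefficient $s$. A planar area has the symmetric density $1/\cosh(\pi u)$ \cite{Lev}. Therefore
\[
\PP(\kappa\cdot A^{(j)}>hu)\ge ce^{-\pi u/s},\qquad u\ge0 .
\]
On the other hand, $\kappa\cdot B^{(j)}/h$ has the law of $12^{-1/2}(\sG^\top E_\kappa\xi+\kappa\cdot\sG')$. Its exponential moment of order $\theta>0$ is $e^{\theta^2|\kappa|^2/24}\,\EE\exp(\theta^2|E_\kappa\xi|^2/24)$, which is finite for $\theta<\sqrt{12}/s$. Since $\pi<3.2<3.3<\sqrt{12}$, with probability tending to one we have
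\[
\max_{j<n}\kappa\cdot A^{(j)}\ge\frac{sh\log n}{3.2},\qquad\max_{j<n}\kappa\cdot B^{(j)}\le\frac{sh\log n}{3.3}.
\]
Together with \eqref{recover}, this separates the maxima of $H$ along the two sequences by $ch\log N$. Each of the two statements concerns one marginal law only. As $H$ is Lipschitz, every coupling satisfies $\max_{j\le n}|x_{jh}-y_j|\ge ch\log N$ with probability tending to one, uniformly over couplings. This proves the first bound.

For the second, suppose that $\EE|x_h-y_1|=o(h)$ for some couplings along a subsequence. Then $h^{-1}H(x_0,x_h)-h^{-1}H(x_0,y_1)\to0$ in probability. By \eqref{recover}, the variables $\kappa\cdot A^{(0)}/h$ and $\kappa\cdot B^{(0)}/h$, whose laws do not depend on $h$, must have the same law. The tail bounds show that they do not.
\end{proof}

\section{Concluding remarks}

\subsection{Higher order approximations}

Flint and Lyons ask in \cite[\S10.2]{FL} whether substitutes for higher iterated integrals could raise the order. The proof of Theorem~\ref{lower} uses only that the scheme is controlled and satisfies \eqref{onestep}. So, as long as the second level is given by \eqref{B}, no correction of size $O(h^{3/2})$ per step that keeps the scheme controlled can improve either rate for these equations.

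\subsection{Scope of the coupling}

Proposition~\ref{flow} is an existence statement. We do not claim that the coupling is adapted, or that it can be simulated efficiently. Neither property is needed to run the schemes. Independence of the steps is used throughout Sections~\ref{s-coupling} and~\ref{s-linear}, so the question in \cite[\S10.1]{FL} about fractional Brownian motion is not addressed here.

\end{document}
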